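# Values and asymptotic values of real polynomial maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, in all dimensions $m,n\ge2$, which sets are non-properness sets of polynomial maps $\mathbb R^m\to\mathbb R^n$: the necessary conditions of Jelonek and Lasoń are sufficient. We then treat Gamboa's problem on images. For semialgebraic sets with nonempty interior, we characterize the regular images of Euclidean spaces and the polynomial images of the closed ball. We also characterize the polynomial images of Euclidean spaces among such sets that are convex or in general position at infinity. Finally, every polynomial or regular image $S$ is already an image of $\mathbb R^{\dim S+1}$.

## 1. Introduction

The *non-properness set*, or *Jelonek set*, $J_f$ of a polynomial map $f:\mathbb R^m\to\mathbb R^n$ is the set of limits of sequences $f(x_\nu)$ with $|x_\nu|\to\infty$. El Hilany and Tsigaridas [ET] compute $J_f$ for a given map of the plane, and name the classification of polynomial images among their motivations. We address the two underlying structural questions: **which sets are Jelonek sets, and which sets are images?**

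### Previous results

A closed semialgebraic set $J$ is *$\mathbb R$-uniruled* if, for some $d$, each of its points lies on the image of a nonconstant polynomial map $\mathbb R\to J$ of degree at most $d$. Jelonek [J] proved that, for nonconstant $f$, the set $J_f$ is closed, semialgebraic, of dimension less than $m$, and covered by polynomial curves. Jelonek and Lasoń [JL] bounded the degrees of these curves for generically finite $f$. I know of no converse for $m\ge3$. (For $m=2$ the set is just a curve, and I claim no novelty in that case.)

Gamboa asked for a characterization of the polynomial images of Euclidean spaces; see [FG]. The same question is asked for *regular* maps, that is, rational maps whose denominators have no real zeros, and for polynomial images of closed balls. The following was known; see also the account in [FU3, §1].

* Every such image is *connected by analytic paths*: any two of its points are joined by an analytic path inside it.
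* Let $S_\infty$ be the set of points at infinity of the closure of $S$ in $\mathbb{RP}^n$. If $S$ is the image of a nonconstant polynomial map on $\mathbb R^m$, then $S_\infty$ is nonempty and connected (Fernando–Ueno [FU1, Theorem 1.1]).
* The problem is solved for one-dimensional sets [F1], and for convex polyhedra, their interiors and their complements; see [FGU, FU2] and the references in [FU3].
* A finite union of compact $n$-dimensional convex polyhedra is a polynomial image of the closed $n$-ball if and only if it is connected by analytic paths. There is a similar result for unions of certain "bricks" [FU3].
* General characterizations were known only for the much more flexible Nash maps [F2, CF].

### New results

**Theorem 1.** *Let $m,n\ge2$. A set $J\subset\mathbb R^n$ is the Jelonek set of a nonconstant polynomial map $f:\mathbb R^m\to\mathbb R^n$ if and only if it is closed, semialgebraic, $\mathbb R$-uniruled and of dimension less than $m$. One can take $f$ of generic rank $\min(m,n)$, so dominant when $m=n$.*

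In Theorems 2–4, $S\subset\mathbb R^n$ is a semialgebraic set with nonempty interior.

**Theorem 2.** *$S$ is a regular image of some $\mathbb R^m$ if and only if it is connected by analytic paths.*

Call $S$ *transverse at infinity* if there are nonconstant polynomials $g_1,\dots,g_r$ ($r\ge0$), with leading forms $g_i^+$, such that:

* outside some ball, membership in $S$ depends only on the signs of the $g_i$;
* for each $v\in\mathbb R^n\setminus\{0\}$, the differentials at $v$ of those $g_i^+$ that vanish at $v$ are linearly independent.

By Bertini's theorem, this holds for every set described by generic polynomials of given degrees. It puts no restriction on any bounded part of $S$.

**Theorem 3.** *(a) If $S$ is transverse at infinity, then $S$ is a polynomial image of some $\mathbb R^m$ if and only if it is connected by analytic paths and $S_\infty$ is nonempty and connected.*

*(b) If $S$ is convex, then it is a polynomial image of some $\mathbb R^m$ if and only if it does not lie between two parallel hyperplanes.*

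**Theorem 4.** *$S$ is a polynomial image of the closed unit ball of $\mathbb R^n$ if and only if it is compact and connected by analytic paths. In that case it is a polynomial image of every compact semialgebraic set of dimension at least $n$.*

**Theorem 5.** *If a set of dimension $k$ is a polynomial (respectively regular) image of some $\mathbb R^m$, then it is a polynomial (respectively regular) image of $\mathbb R^{k+1}$.*

So $m=n+1$ suffices in Theorems 2 and 3. For example, every nonempty connected open semialgebraic subset of $\mathbb R^n$ is a regular image of $\mathbb R^{n+1}$. It is a polynomial image of $\mathbb R^{n+1}$ if its complement is compact.

The bound is sharp. If $f:\mathbb R^n\to\mathbb R^n$ had image $\{|x|>1\}$, then $J_f$ would contain the unit sphere and coincide with it near a generic point. But the sphere contains no polynomial curve.

The paper does not characterize polynomial images with arbitrary degenerate behaviour at infinity, images with empty interior, or images of $\mathbb R^n$ itself.

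## 2. Preliminaries

Write $\langle x\rangle=1+|x|^2$. We use semialgebraic choice, partitions into smooth manifolds, the finiteness theorem, and the following facts [BCR, Chapter 2].

**(P1)** A locally bounded semialgebraic function on a closed semialgebraic set is bounded by a polynomial.

**(P2)** (Łojasiewicz) Let $f,g$ be continuous semialgebraic functions on a closed semialgebraic set, with $f^{-1}(0)\subset g^{-1}(0)$. Then $|g|^k\le P|f|$ for some $k\ge1$ and some polynomial $P$.

**(P3)** Every semialgebraic set is a linear projection of a real algebraic set of the same dimension. (Replace $g>0$ by $gy^2=1$ and take disjoint unions.)

Given a semialgebraic set $S\subset\mathbb R^n$, let $q$ denote a nonzero polynomial vanishing on $\partial S$. The set $U=S\setminus\{q=0\}$ is open. There is a positive polynomial $\omega$ such that
$$p\in S,\quad |p'-p|\le |q(p)|/\omega(p)\quad\Longrightarrow\quad p'\in S. \tag{2.1}$$
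Indeed, take $\omega(p)$ larger than $|q(p)|$ and than $|\nabla q|$ on the unit ball about $p$. Then either $p'=p$, or $q$ has no zero on the segment $[p,p']$.

Let $\alpha:[a,b]\to S$ be continuous. Suppose $q\circ\alpha$ has finitely many zeros and $\alpha$ is analytic near them. A *modulus* for $\alpha$ is a polynomial $\mu\ge0$ on $\mathbb R$ whose real zeros are those of $(q\circ\alpha)^2$, with the same multiplicities. We may multiply $\mu$ by powers of $1+t^2$. The next lemma is a version of the polynomial curve selection of [FU3].

**Lemma 2.1.** *For small $\epsilon>0$ we have $\alpha(t)+\mu(t)y\in S$ whenever $t\in[a,b]$ and $|y|\le\epsilon$. For every $\epsilon>0$ there is a polynomial curve $\beta$ with $|\beta-\alpha|\le\epsilon\mu$ on $[a,b]$.*

*Proof.* The first claim follows from (2.1), since $\mu=O(|q\circ\alpha|)$. By Hermite interpolation, $\alpha=H+\mu\varphi$ with $H$ polynomial and $\varphi$ continuous. Approximate $\varphi$ uniformly by a polynomial. ∎

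Suppose $S$ has nonempty interior and is connected by analytic paths. An analytic path ending in $U$ meets $\{q=0\}$ finitely often, so **$U$ is dense in $S$**. By concatenating analytic paths at points of $U$ and applying Lemma 2.1, we obtain a polynomial path $[0,1]\to S$ visiting any finitely many nonempty open subsets of $U$. It can start in the first and end in the last.

## 3. A covering lemma and the proof of Theorem 5

**Lemma 3.1.** *Let an ideal $I\subset\mathbb R[z_1,\dots,z_N]$ define a scheme $D\ni0$ with $\dim D<m$ and $\dim T_0D\le m$. There are a rational map $\iota:\mathbb R^N\dashrightarrow\mathbb R^m$, regular at $0$ with $\iota(0)=0$, and a polynomial map $G:\mathbb R^m\to\mathbb R^N$, such that*
$$G\circ\iota\equiv\mathrm{id}\pmod{I\mathcal O_0}.$$
*Here $\mathcal O_0$ is the local ring at the origin.*

*Proof.* We may assume $N>m$. The Zariski closure of $\mathbb C\cdot D(\mathbb C)$ is a cone of dimension at most $m$. The kernel of a generic real linear map $\lambda:\mathbb C^N\to\mathbb C^m$ meets this cone, and $T_0D$, only at $0$. Thus $\lambda|_D$ is finite, and its scheme-theoretic fibre over $0$ is the reduced origin. By Nakayama's lemma there are a polynomial $u$ with $u(0)=1$ and a polynomial map $p$ such that
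$$u(\lambda z)\,z\equiv p(\lambda z)\pmod I.$$

Since $\dim D<m$, some nonzero polynomial $Q$ satisfies $Q\circ\lambda\in I$. Delete the irreducible factors of $Q$ that do not vanish at $0$. Then $Q\circ\lambda\in I\mathcal O_0$, and $Q$ is coprime to $u$. So $Y=\{Q=u=0\}\subset\mathbb C^m$ has codimension at least two and misses $0$.

We avoid $Y$ using shears, as in Winkelmann [W]. In generic real linear coordinates, no coordinate axis meets the closure of $\mathbb C\cdot Y$ outside $0$. Hence the projection of $Y$ along each axis is closed and misses $0$. So there are real polynomials $h_i$, with $h_i$ independent of $x_i$, such that $h_i|_Y=0$ and $h_i(0)=1$. The automorphisms $\phi_i^t(x)=x+th_i(x)e_i$ fix $Y$ pointwise. Therefore the polynomial map
$$\sigma(t)=\phi_m^{t_m}\circ\dots\circ\phi_1^{t_1}(0)$$
sends $\mathbb C^m$ into $\mathbb C^m\setminus Y$. It has the rational inverse $t_i=x_i/h_i(x_1,\dots,x_{i-1},0,\dots,0)$, which is regular at $0$.

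By the Nullstellensatz, $a\cdot(u\circ\sigma)+b\cdot(Q\circ\sigma)=1$ for some real polynomials $a,b$. Put $G=a\cdot(p\circ\sigma)$ and $\iota=\sigma^{-1}\circ\lambda$. Modulo $I\mathcal O_0$,
$$G(\iota z)=a(\iota z)\,p(\lambda z)\equiv a(\iota z)\,u(\lambda z)\,z\equiv z.\qquad∎$$

**Lemma 3.2.** *Let $T\subset\mathbb R^N$ be semialgebraic with $\dim T<m$. There are a polynomial map $G:\mathbb R^m\to\mathbb R^N$ and a nonzero polynomial $e$ on $\mathbb R^m$ with $T\subset G(\{e=0\})$.*

*Proof.* We first show that the conclusion passes to finite unions. Given $(G_1,e_1)$ and $(G_2,e_2)$, translate and scale so that $e_1(0)=e_2(0)=1$. The map $\rho(x)=e_1(x)^2x$ is surjective, since it has odd degree on each line through $0$. Put
$$e'=e_2\circ\rho,\qquad e=e_1e',\qquad G=e'G_1+(1-e')\,G_2\circ\rho.$$
Then $e(0)=1$. Also $G=G_1$ on $\{e_1=0\}$, and $G=G_2\circ\rho$ on $\{e'=0\}$. So $(G,e)$ works for the union.

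Now argue by induction on $\dim T$. We may assume that $T$ is an irreducible algebraic set. Lemma 3.1, applied at a nonsingular point, gives $G\circ\iota=\mathrm{id}$ on $T\setminus T'$, where $\dim T'<\dim T$. The set $\iota(T\setminus T')$ has dimension less than $m$, so it lies in a hypersurface. Apply the induction hypothesis to $T'$. ∎

*Proof of Theorem 5.* Let the set be $f(\mathbb R^N)$. Choose a semialgebraic $T\subset\mathbb R^N$ that $f$ maps bijectively onto it, so $\dim T=k$. Lemma 3.2 gives $G:\mathbb R^{k+1}\to\mathbb R^N$ whose image contains $T$. Then $f\circ G$ has the same image as $f$. ∎

## 4. Proof of Theorem 1

### Necessity

We recall the argument of [J, JL]. The set $J_f$ is the projection of the frontier of the graph of $f$ in $\mathbb{RP}^m\times\mathbb R^n$. So it is closed, semialgebraic and of dimension less than $m$.

Let $f(x_\nu)\to y$ with $|x_\nu|\to\infty$, and choose $a$ with $f(a)\ne y$. For large $\nu$ the curve $t\mapsto f(x_\nu+t(x_\nu-a))$ is nonconstant. Rescale $t$ positively so that the vector of its nonconstant coefficients has norm $1$. A subsequence converges to a nonconstant curve $\gamma$ of degree at most $\deg f$, with $\gamma(0)=y$ and $\gamma([0,\infty))\subset J_f$. Then $\gamma(t^2)$ is the required curve.

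### Sufficiency

If $J=\varnothing$, take a linear embedding when $m\le n$, and $(x_1,\dots,x_{n-1},|x|^2)$ otherwise. Now let $J\neq\varnothing$ be covered by curves of degree at most $d$.

**Step 1: a family of curves that never degenerates.** The map $\kappa(a,b)=(a^2-|b|^2,2ab)$ on $\mathbb R\times\mathbb R^{n-1}$ squares norms and doubles angles with the first axis. Hence $\ell(w)=\kappa(\kappa(1,w))$ satisfies $|\ell|\ge1$ and takes every direction in $\mathbb R^n$. Put $D=d!$ and
$$\Gamma_0(c,t)=c_0+c_1t+\dots+c_{D-1}t^{D-1}+\ell(w)t^D,\qquad c=(c_0,\dots,c_{D-1},w).$$
Every nonconstant curve of degree at most $d$ takes this form after a substitution $t\mapsto at^k$.

By semialgebraic choice, there is a semialgebraic set $T$ of parameters such that $c_0:T\to J$ is bijective and $\Gamma_0(T\times\mathbb R)\subset J$. Partition $T$ into finitely many semialgebraic smooth manifolds $T_i$, each mapped diffeomorphically by $c_0$ onto a submanifold $J_i$.

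By (P3) there are an algebraic set $Z=\bigsqcup Z_i$ with $\dim Z<m$, each $Z_i$ algebraic, and a linear map $\pi$ with $\pi(Z_i)=T_i$. Apply Lemma 3.2 to $Z$, and put $V=\{e=0\}\cap G^{-1}(Z)$. Then $G(V)=Z$, and $V=\{h=0\}$ for a nonzero polynomial $h\ge0$ on $\mathbb R^m$.

Fix a linear map $L:\mathbb R^m\to\mathbb R^n$ of maximal rank. For $\epsilon\in[0,1]$ put
$$\Gamma(x,t)=\Gamma_0(\pi G(x),t)+\epsilon\,h(x)L(x).$$
Then $\Gamma(V\times\mathbb R)\subset J$.

**Step 2: for a dense set of $y\in J$, there are $z_\nu\in V$ and $t_\nu\ge0$ with $|z_\nu|\to\infty$ and $\Gamma(z_\nu,t_\nu)=y$.**

Let $O_i$ be the interior of $J_i$ in $J$. The $J_i$ are locally closed, so $\bigcup O_i$ is dense in $J$. The preimage of $O_i$ under $\Gamma_0:T_i\times[0,\infty)\to J$ is open. It is therefore a manifold of dimension $\dim O_i+1$, whose boundary maps diffeomorphically onto $O_i$.

By Sard's theorem, for a dense set of $y\in O_i$ the fibre over $y$ is a one-manifold with exactly one boundary point. Such a manifold is not compact. But the part of the fibre over a compact subset of $T_i$ is compact, because $|\ell|\ge1$. So the fibre contains points $(c^\nu,t_\nu)$ such that $(c^\nu)$ has no accumulation point in $T_i$.

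Choose $z_\nu\in V\cap G^{-1}(Z_i)$ with $\pi G(z_\nu)=c^\nu$. This set is closed and $\pi G$ maps it into $T_i$, so $|z_\nu|\to\infty$.

**Step 3: the map.** Choose positive integers $a$, $b$, $k$, in this order and independent of $\epsilon$, such that for large $|x|$:

1. $|\Gamma(x,t)|\ge|x|$ if $t\ge\langle x\rangle^a$.
2. $|\Gamma(x',t)-\Gamma(x,t)|\le\langle x\rangle^{-1}$ if $0\le t\le\langle x\rangle^a$ and $|x'-x|\le\langle x\rangle^{-b}$.
3. $\operatorname{dist}(x,V)\le\langle x\rangle^{-b}$ if $h(x)\le\langle x\rangle^{-k}$.
4. Some $x'$ with $|x'-x|\le\langle x\rangle^{-b}$ has $h(x')\ge\langle x\rangle^{-k}$.

Here (1) uses $|\ell|\ge1$, (2) is the mean value inequality, and (3) is (P2). For (4), fix a direction on which the leading form of $h$ does not vanish. On lines in that direction, $h$ has a fixed degree and leading coefficient. So its maximum on a segment of length $s$ is at least a fixed positive multiple of $s^{\deg h}$.

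Define
$$\tau(x)=\langle x\rangle^{a+k+1}h(x),\qquad f(x)=\Gamma(x,\tau(x)).$$

Suppose $|x_\nu|\to\infty$ and $f(x_\nu)\to y$. By (1), eventually $\tau(x_\nu)\le\langle x_\nu\rangle^a$. By (3) and (2), $\operatorname{dist}(f(x_\nu),J)\to0$. Hence $J_f\subset J$.

Conversely, take $y,z_\nu,t_\nu$ as in Step 2. By (1), eventually $t_\nu\le\langle z_\nu\rangle^a$. On the ball of radius $\langle z_\nu\rangle^{-b}$ about $z_\nu$, the function $\tau$ takes the value $0$. By (4) it also takes a value at least $\langle z_\nu\rangle^a$. So $\tau(x_\nu)=t_\nu$ for some $x_\nu$ in this ball, and $f(x_\nu)\to y$ by (2). Since $J_f$ is closed, $J\subset J_f$.

Finally, $f=f_0+\epsilon\,L(h(x)x)$, where $f_0$ does not depend on $\epsilon$. The map $x\mapsto h(x)x$ has Jacobian $h^{m-1}(h+x\cdot\nabla h)\not\equiv0$. So $f$ has generic rank $\min(m,n)$ for all but finitely many $\epsilon$. ∎

## 5. Sweeps, and the proofs of Theorems 2 and 3(b)

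A *solid cone* is a set $K=a+C$, where $C$ is a closed convex semialgebraic cone with nonempty interior. It is *around* $v$ if $v\in\operatorname{Int}C$.

A *sweep in $S$* is a polynomial map $F$ on some $\mathbb R^N\times\mathbb R$ with $F(x,t)\in S$ whenever $t\ge0$. We say that it

* *covers* $A$ if $A\subset F(\mathbb R^N\times\{0\})$;
* *ends in* $E$ if, for some polynomial $P\ge1$, we have $F(x,t)\in E$ whenever $t\ge P(x)$.

If a sweep in $S$ covers $S$, then $(x,t)\mapsto F(x,t^2)$ has image $S$.

**Proposition 5.1.** *Let $W,A\subset\mathbb R^n$ be semialgebraic, with $W$ open and containing a solid cone $K$. Suppose there is $d$ such that every $p\in A$ equals $\gamma(0)$ for a polynomial curve $\gamma$ of degree at most $d$, with $\gamma(t)\in W$ for $t>0$ and $\gamma(t)\in K$ for large $t$. Then some sweep in $W\cup A$ covers $A$ and ends in $K$.*

*Proof.* Let $K$ be around $v$. Write $W$ as a finite union of sets given by strict inequalities of degree at most $d'$, where $d'\ge1$. Fix $D>dd'$.

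For each $\gamma$ as above, the curve $\gamma(t)+\epsilon t^Dv$ stays in $W$ for all $t>0$ if $\epsilon>0$ is small. Near $t=0$ this holds because the relevant inequalities vanish along $\gamma$ to order at most $dd'$. For large $t$ the curve lies in $K$. On the remaining compact interval it holds by continuity. After rescaling $t$, the curve has the form
$$\Gamma(c,t)=c_0+c_1t+\dots+c_{D-1}t^{D-1}+t^Dv.$$
Thus $c_0$ maps the semialgebraic set $T=\{c: c_0\in A,\ \Gamma(c,t)\in W\text{ for all }t>0\}$ onto $A$. Also, for some constant $M$,
$$\Gamma(c,t)\in K\quad\text{for every }c\text{ and every }t\ge M\langle c\rangle.\tag{5.1}$$

Apply (P3) to $T$, stratify the resulting variety into smooth affine pieces, and take their disjoint union. This gives a smooth closed subscheme $Z\subset\mathbb A^N_{\mathbb R}$ and a polynomial map $\pi$ with $\pi(Z(\mathbb R))=T$. Let $I=(h_1,\dots,h_s)$ be the ideal of $Z$, and let $h=\sum h_i^2$.

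On the closed set $B=\{(z,t):t\ge0,\ \Gamma(\pi(z),t)\notin W\}$, the equation $h(z)=0$ implies $t=0$. By (P2) and (5.1), there are $k\ge1$ and a positive polynomial $Q$ with
$$t^k\le Q(z)h(z)\quad\text{on }B.\tag{5.2}$$

Since $Z$ is smooth, the identity of $\mathbb R[x]/I$ lifts to an algebra map $\mathbb R[x]/I\to\mathbb R[x]/I^k$. In other words, there is a polynomial map $r:\mathbb R^N\to\mathbb R^N$ with $r\equiv\mathrm{id}$ modulo $I$ and $h_i\circ r\in I^k$. Hence
$$Q(r(x))\,h(r(x))\le\lambda(x)h(x)^k$$
for some polynomial $\lambda\ge1$. Define
$$F(x,t)=\Gamma\big(\pi(r(x)),\ t+2\lambda(x)h(x)\big).$$

Let $t\ge0$ and $\tau=t+2\lambda h$. If $\tau>0$, then $\tau^k>\lambda h^k$, so $F(x,t)\in W$ by (5.2). If $\tau=0$, then $t=0$ and $x\in Z(\mathbb R)$, and these points map onto $A$. By (5.1), $F$ ends in $K$. ∎

**Lemma 5.2.** *Let $W$ be connected, open and semialgebraic, and contain a solid cone $K$. Then every bounded semialgebraic $A\subset\overline W$ satisfies the hypothesis of Proposition 5.1.*

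*Proof.* Let $q\neq0$ vanish on $\partial W$. By resolution of singularities [H], a neighbourhood of $\overline A$ is covered by the images of finitely many analytic maps $\phi:[0,1]^n\to\mathbb R^n$ for which $q\circ\phi$ is a monomial times a unit. Each set $\phi((0,1]^n)$ misses $\partial W$, so it lies inside or outside $W$. The maps of the first kind cover $A$. It suffices to treat the points $\phi(z)$ for one such map.

Let $\mathbf 1=(1,\dots,1)$, and put $\alpha(z,t)=\phi((1-t)z+t\mathbf 1)$ for $t\in[0,1]$. Continue on $[1,2]$ by a fixed path in $W$ from $\phi(\mathbf 1)$ to an interior point of $K$, and stay at that point on $[2,4]$. By the monomial form of $q\circ\phi$ and (2.1), there are $c>0$ and $k\ge1$ with
$$\operatorname{dist}(\alpha(z,t),\mathbb R^n\setminus W)\ge ct^k.$$

Write $\alpha=\sum_{i<k}a_i(z)t^i+t^k\psi(z,t)$ with $\psi$ continuous. Replace $\psi$ by a close polynomial approximation. Then add $(t/3)^Dv$, where $K$ is around $v$ and $D$ is large.

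For $0<t\le2$, the total change is less than $ct^k$. For $2\le t\le4$, the curve lies in $K$. For $t\ge4$, the added term dominates uniformly in $z$, so the curve again lies in $K$. ∎

**Proposition 5.3.** *Let $S$ be semialgebraic and connected by analytic paths, and let $K\subset S$ be a solid cone. Every bounded semialgebraic $A\subset S$ is covered by a sweep in $S$ ending in $K$.*

*Proof.* Let $U_1,\dots,U_s$ be the components of $U$. Choose a polynomial path $\beta:[0,1]\to S$ with $\beta(0)\in U$, $\beta(t_i)\in U_i$ and $\beta(1)\in U\cap\operatorname{Int}K$. Let $\mu$ be a modulus for it with $\deg\mu\ge\deg\beta$, and put
$$\Psi(t,y)=\beta(t)+\mu(t)y.$$
By Lemma 2.1, $[0,1]\times\{0\}$ lies in a component $W$ of $\operatorname{Int}\Psi^{-1}(S)$.

The map $\Psi(t_i,\cdot)$ is an affine isomorphism, and the corresponding copy of $U_i$ lies in $W$. Since $U$ is dense in $S$, we have $A=\Psi(\tilde A)$ for a bounded semialgebraic $\tilde A\subset\overline W$.

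Write $K=a+C$. The function $(\beta-a)/\mu$ is bounded on $[1,\infty)$. So for $y_0$ deep inside $C$, the map $\Psi$ sends the solid cone $\tilde K=[1,\infty)\times(y_0+C)$ into $\operatorname{Int}K$. This cone is connected to $(1,0)$ through the copy of $\operatorname{Int}K$ in the slice $t=1$. Hence $\tilde K\subset W$.

Apply Lemma 5.2 and Proposition 5.1 to $W,\tilde A,\tilde K$, and compose with $\Psi$. ∎

*Proof of Theorem 2.* Images of segments give necessity. Conversely, the set
$$\hat S=\{s(1,p):s>0,\ p\in S\}\subset\mathbb R^{1+n}$$
is connected by analytic paths and contains a solid cone. By Proposition 5.3, some sweep $(F_0,F')$ in $\hat S$ covers all unit vectors of $\hat S$. Then $F_0(x,t^2)>0$ everywhere, and the regular map $F'(x,t^2)/F_0(x,t^2)$ has image $S$. ∎

*Proof of Theorem 3(b).* A bounded polynomial is constant, which gives necessity.

Conversely, let $W=\operatorname{Int}S$ and $o\in W$. We construct, by induction on $n\ge0$, a polynomial automorphism $\theta$ and a solid cone $K$ with $\theta(K)\subset W$, having the following property. Each $p\in\overline W$ has a polynomial curve $\gamma(t)=p+t(o-p)+O(t^2)$, of uniformly bounded degree, which lies in $W$ for $t>0$ and in $\theta(K)$ for large $t$. Proposition 5.1, applied to $\theta^{-1}(W)$ and $A=\theta^{-1}(S)$, then finishes the proof.

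The case $n=0$ is trivial. For $n\ge1$ the convex set $W$ is unbounded, so we may assume $W+\mathbb R_{\ge0}e_n\subset W$. Its projection to $\mathbb R^{n-1}$ satisfies the same hypothesis. Let $\theta_1,K_1,\gamma_1$ be the data for the projection.

By (P1), there is a polynomial $P$ with $\{x'\in\theta_1(K_1),\ x_n\ge P(x')\}\subset W$. This set equals $\theta(K)$ for $K=K_1\times[0,\infty)$ and $\theta(x',x_n)=(\theta_1x',\ x_n+P(\theta_1x'))$. Take
$$\gamma(t)=\big(\gamma_1(t),\ p_n+t(o_n-p_n)+Mt^D\big),$$
where $D\ge2$ exceeds the degrees of all the polynomials $P\circ\gamma_1$.

For small $t>0$ and every $M\ge0$, this lies in $W$ by convexity. For large $t$ and every $M\ge1$, it lies in $\theta(K)$. A large $M$, depending on $p$, handles the remaining compact interval. ∎

## 6. Proof of Theorem 3(a)

Necessity is the result of [FU1] quoted in §1, together with images of segments. For sufficiency, assume the stated conditions, and take $q$ divisible by all the $g_i$.

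### Steering a sweep

**Lemma 6.1.** *Let $F$ be a sweep in $S$ ending in $E\subset U$. Let $\Phi(p,\tau)$ be polynomial in $\tau$, with coefficients regular on $\mathbb R^n$ and $\Phi(p,0)=p$. Suppose that for $p\in E$ we have $\Phi(p,\tau)\in S$ for $\tau\ge0$, and $\Phi(p,\tau)\in E'$ for $\tau\ge P'(p)$, where $P'$ is a polynomial. Then there is a sweep $F'$ in $S$ ending in $E'$, with $F'(x,0)=F(x,0)$.*

*Proof.* Suppose $F\in E$ for $t\ge P(x)$. Put
$$F''(x,t)=\Phi(F(x,t),\tau),\qquad \tau=q(F(x,t))^2\,t^k/u(x),$$
with $k\ge1$ and a positive polynomial $u$ to be chosen.

On the closed set $\{t\ge P(x)\}$ we have $F''\in S$. There, by (P1), $P'(F)/q(F)^2$ is bounded by a polynomial. Choose $k$ larger than its degree. Then, for any $u$, we have $F''\in E'$ once $t$ exceeds a suitable polynomial in $x$.

Next choose $u$ so large that $|F''-F|\le|q(F)|/\omega(F)$ for $0\le t\le P(x)$. This is possible by (P1), and gives $F''\in S$ there by (2.1).

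As a polynomial in $t$, the map $F''$ has regular coefficients and polynomial constant term $F(x,0)$. If $u_1\ge1$ is a common denominator, take $F'(x,t)=F''(x,u_1(x)t)$. ∎

Call $w\neq0$ *good* if the leading form of $q$ does not vanish at $w$ and $S$ contains a solid cone around $w$. Every solid cone around a good $w$ contains a smaller one, still around $w$, lying in $U$.

A set $A$ is *swept to $w$* if, for every solid cone $K$ around $w$, some sweep in $S$ covers $A$ and ends in $K$. Good vectors are *equivalent*, written $w\sim w'$, if the same sets are swept to them.

Lemma 6.1 with $\Phi=p+\tau w$ gives:

**(∗)** *Let $K\subset S$ be a solid cone around a good $w$. Any set covered by a sweep in $S$ ending in $K\cap U$ is swept to $w$. In particular, if $K$ is around two good vectors, they are equivalent.*

**Lemma 6.2.** *Let $K,K'\subset S$ be solid cones around good vectors $w,w'$. Suppose there are a polynomial curve $\beta_0$ and constants $\rho,L>0$ such that, for all $|z|\le\rho$, the point $\beta_0(t)+tz$ lies in $K$ for $t\le-L$ and in $K'$ for $t\ge L$. Then $w\sim w'$.*

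*Proof.* The top coefficient in $t$ of $q(\beta_0(t)+tz)$ is a nonzero polynomial in $z$. So, after adding a small linear term to $\beta_0$, decreasing $\rho$ and increasing $L$, the sets
$$E_\pm=\{\beta_0(t)+tz:\ \pm t\ge L,\ |z|\le\rho\}$$
lie in $U$.

Let $\alpha$ equal $\beta_0$ for $|t|\ge L$, and be an analytic path in $S$ on $[-L,L]$. Let $\mu$ be a nonconstant modulus for it. Choose $\epsilon>0$ such that $2\epsilon\mu\le\rho L$ on $[-3L,3L]$, and $\alpha(t)+\mu(t)y\in S$ for $|t|\le L$, $|y|\le3\epsilon$. By Lemma 2.1, there is a polynomial curve $R$ with $|\beta_0+R-\alpha|\le\epsilon\mu$ on $[-3L,3L]$. For large odd $k$ put
$$\theta(t)=t+\mu(t)\Big(\frac t{2L}\Big)^k,\qquad\beta=\beta_0\circ\theta+R.$$

Let $|y|\le\epsilon$. Then:

* for $|t|\le L$ we have $|\beta_0\circ\theta-\beta_0|\le\epsilon\mu$, so $\beta+\mu y\in S$;
* for $L\le|t|\le3L$ we have $|R+\mu y|\le2\epsilon\mu\le\rho|\theta|$;
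* for $|t|\ge3L$ we have $|R+\mu y|\le\rho|\theta|$, because $k$ is large.

Thus $\beta(t)+\mu(t)y$ always lies in $S$, and lies in $E_\pm$ for $\pm t\ge L$.

Shift the parameter so that $-L$ becomes $0$. Write $K=a+C$, and define
$$\Phi(p,\tau)=\beta(s)+\frac{\mu(s)}{\mu(-\tau)}\,(p-\beta(0)),\qquad s=\tau\left(\frac{\epsilon\,\mu(-\tau)}{\langle p-\beta(0)\rangle}-1\right).$$
Since $s\equiv-\tau$ modulo $\mu(-\tau)$, this is polynomial in $\tau$ with regular coefficients. Also $\Phi(p,0)=p$.

Let $p\in\beta(0)+C$ and $\tau\ge0$. If $s\le0$, then $\Phi\in K+C=K$. If $s>0$, then $|p-\beta(0)|/\mu(-\tau)\le\epsilon$, so $\Phi\in S$. Once $\tau$ exceeds a fixed multiple of $\langle p\rangle$, we have $s\ge2L$, so $\Phi\in E_+\subset K'\cap U$.

By Lemma 6.1 and (∗), every set swept to $w$ is swept to $w'$. The converse is symmetric. ∎

**Lemma 6.3.** *Let $A$ be swept to a good vector $w$. Let $A'\subset S$ be semialgebraic, with $p+tw\in\operatorname{Int}S$ for all $p\in A'$ and $t>0$. Then $A\cup A'$ is swept to $w$.*

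*Proof.* Let $K=a+C\subset U$ be a solid cone around $w$. Let $F$ be a sweep in $S$ covering $A$, with $F\in K$ for $t\ge P(x)$. Put
$$\Psi(x,s,y)=F(x,s+P(x))+q\big(F(x,s+P(x))\big)^2y,\qquad W=\operatorname{Int}\Psi^{-1}(S).$$
By (2.1), $W$ contains $\{s>-P(x),\ y=0\}$. It also contains the solid cone $\tilde K=\mathbb R^N\times[0,\infty)\times C$, which $\Psi$ maps into $K$.

From each point $(x,-P(x),0)$, take the straight ray in the $s$-direction. From each point $(0,0,y)$ with $\Psi(0,0,y)\in A'$, take the straight ray in direction $(0,0,w)$. These rays lie in $W$ after their starting points and eventually lie in $\tilde K$. The image of the starting points under $\Psi$ lies in $S$ and contains $A\cup A'$. Apply Proposition 5.1 and compose with $\Psi$. ∎

### The geometry at infinity

Fix a closed ball $B_0$, centred at $0$, outside which $S$ is determined by the signs of the $g_i$. For $\varepsilon\in\{\pm1\}^r$ let
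$$Q_\varepsilon=\{\varepsilon_ig_i>0\text{ for all }i\}\setminus B_0.$$
For a unit vector $v$, let $I(v)=\{i:g_i^+(v)=0\}$, and put $\ell_i=dg_i^+(v)$ for $i\in I(v)$. These linear forms are independent, and vanish at $v$ by Euler's identity.

A *corner at $v$* is a sign vector $\varepsilon$ with $Q_\varepsilon\subset S$ and $\varepsilon_ig_i^+(v)>0$ for all $i\notin I(v)$.

**Each corner contains a solid cone.** For $i\in I(v)$, $y\perp v$, $s\ge1$ and $|y|\le s$, Taylor's formula gives
$$\big|s^{1-\deg g_i}g_i(sv+y)-\ell_i(y)\big|\le M(1+|y|^2/s)\tag{6.1}$$
with a constant $M>0$. For small $\eta>0$, consider the convex cone
$$C(v,\varepsilon)=\{sv+y:\ y\perp v,\ |y|\le\eta s,\ \ s\,\varepsilon_i\ell_i(y)\ge M|y|^2\text{ for }i\in I(v)\}.$$
Choose $u\perp v$ with $\varepsilon_i\ell_i(u)=1$ for all $i\in I(v)$. The cone contains $v$, and its interior contains $v+\delta u$ for small $\delta>0$. By (6.1) and the subadditivity of $|y|^2/s$, the solid cone
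$$K(v,\varepsilon)=s_0v+3Mu+C(v,\varepsilon)$$
lies in $Q_\varepsilon$ for large $s_0$.

Together with the density of $U$ in $S$, this shows that $[v]\in S_\infty$ exactly when there is a corner at $v$ or at $-v$. By (∗), all good vectors in $\operatorname{Int}C(v,\varepsilon)$ are equivalent. Call their class the *class of the corner*.

**The class depends only on $[v]$.** Take one corner at $v$, and a second at $v$ or $-v$. Choose $u_1,u_2\perp v$ so that each $\ell_i(tu_1+t^2u_2)$ is one of $\pm t,\pm t^2$. We can give it the sign required by the first corner as $t\to+\infty$, and the sign required by the second as $t\to-\infty$. Put
$$\beta_0(t)=t^Nv+t^2u_2+tu_1,$$
with $N=4$ if the second corner is at $v$, and $N=5$ otherwise.

For small $z$ and large $|t|$, write $\beta_0(t)+tz$ as $\pm sv+y$. Then $s\sim|t|^N$, $|y|^2/s=O(1)$, and $|\ell_i(y)|\ge|t|/2$ with the required signs. So Lemma 6.2 applies to the two solid cones.

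**Straight rays.** Let $G_i(x_0,x)$ be the homogenization of $g_i$, and let $\varepsilon$ be a corner at $v$. On a small ball about $(0,v)$ we have $\varepsilon_iG_i>0$ for $i\notin I(v)$. For $i\in I(v)$, the function $\varepsilon_iG_i$ has positive derivative on this ball in all directions near $(0,u)$.

Fix a small $\delta>0$, and a good vector $w=w(v,\varepsilon)\in\operatorname{Int}C(v,\varepsilon)$ very close to $v+\delta u$. For $\xi$ near $(0,v)$, the vector $((0,w)-\xi)/\delta$ is near $(0,u)$. So there is a neighbourhood $O_v$ of $(0,v)$ such that
$$\xi\in O_v,\ \text{all }\varepsilon_iG_i(\xi)\ge0\quad\Longrightarrow\quad\text{all }\varepsilon_iG_i>0\text{ on the segment }(\xi,(0,w)].\tag{6.2}$$
For every unit vector $v$, choose $O_v$ to work for all corners at $v$, and so that the $G_i$ with $i\notin I(v)$ have constant sign on it.

**The class is locally constant on $S_\infty$.** Let $\varepsilon$ be a corner at a vector $v'$ close to $v$. Then it is also a corner at $v$. Choose a good $w'\in\operatorname{Int}C(v',\varepsilon)$ with $(0,w')\in O_v$. Since $g_i$ divides $q$, we have $\varepsilon_ig_i^+(w')>0$ for all $i$.

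By (6.2), these inequalities hold on the whole segment from $w'$ to $w(v,\varepsilon)$. Hence $Q_\varepsilon$ contains a solid cone around both vectors, and they are equivalent by (∗).

Since $S_\infty$ is connected, all corners have the same class.

**Conclusion.** Finitely many sets $O_v$ cover $\{0\}\times S^{n-1}$. For $p\in S$ with $|p|$ large, the point $\xi=(1,p)/|p|$ lies in one of them. Since $U$ is dense in $S$, we have $p\in\overline{Q_\varepsilon}$ for a corner $\varepsilon$ at that $v$. The interior points of the segment in (6.2) are positive multiples of the points $(1,p+tw)$, $t>0$. These rays stay outside $B_0$, since $p/|p|$ and $w$ are both near $v$. So $p+tw\in Q_\varepsilon\subset\operatorname{Int}S$ for all $t>0$.

Therefore $S=A_0\cup A_1\cup\dots\cup A_k$, where $A_0$ is bounded and
$$A_i=\{p\in S:\ p+tw_i\in\operatorname{Int}S\text{ for all }t>0\}$$
for equivalent good vectors $w_1,\dots,w_k$. Here $k\ge1$ because $S_\infty\neq\varnothing$. By Proposition 5.3, $A_0$ is swept to $w_1$. Lemma 6.3 adds the sets $A_i$ one at a time. So some sweep in $S$ covers $S$. ∎

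## 7. Proof of Theorem 4

Necessity is clear. Let $S$ be compact and connected by analytic paths, and let $B$ be the open unit ball of $\mathbb R^n$. We use a form of Tougeron's implicit function theorem [T].

**Lemma 7.1.** *Let $\phi$ be an analytic map to $\mathbb R^n$ defined near a compact set $Y\subset\mathbb R^n$, and let $j=\det d\phi$. Near $Y\times\{0\}$ there is an analytic map $\xi(x,y)$ with $\xi(x,0)=0$ and*
$$\phi\big(x+j(x)\xi(x,y)\big)=\phi(x)+j(x)^2y.$$

*Proof.* Let $A$ be the adjugate of $d\phi$. By Taylor's formula, $\phi(x+jA\zeta)=\phi(x)+j^2(\zeta+R(x,\zeta))$, where $R$ is analytic and $O(|\zeta|^2)$. Solve $\zeta+R(x,\zeta)=y$ for $\zeta$, and put $\xi=A\zeta$. ∎

**Step 1: there are finitely many polynomial maps $f_i:\mathbb R^n\to\mathbb R^n$, with Jacobians $j_i\not\equiv0$, such that $f_i(3B)\subset S$ and $\bigcup f_i(B)=S$.**

Write $S$ as a finite union of sets $\{h_1\ge0,\dots,h_s\ge0\}$ with nonzero polynomials $h_l$. Resolve the singularities of each variety $\{y_l^2=h_l(x)\text{ for all }l\}$, and take the disjoint union. We obtain a smooth $n$-dimensional variety $X$ and a proper morphism $\pi:X\to\mathbb A^n$, generically finite on each component. The set $\pi(X(\mathbb R))$ is closed, lies in $S$, and contains $S$ outside a hypersurface. So it equals $S$, and $X(\mathbb R)$ is compact.

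We claim that near each $z\in X(\mathbb R)$, the map $\pi$ is polynomial in suitable analytic coordinates on $X(\mathbb R)$. Step 1 then follows by rescaling and compactness.

Embed a small affine neighbourhood of $z$ in $\mathbb A^N$ with $z=0$, and extend $\pi$ polynomially. Let $j$ be a regular function on this neighbourhood representing the Jacobian of $\pi$. The claim is clear if $j(0)\ne0$.

Otherwise apply Lemma 3.1, with $m=n$, to the subscheme $D=\{j^3=0\}$ of this neighbourhood. Since $T_0D=T_0X$, the map $\iota|_X$ is an analytic coordinate system near $0$. Let $\phi$ be $\pi$ written in these coordinates, and let $j_\phi$ be its Jacobian. The polynomial map $f=\pi\circ G$ satisfies $f=\phi+j_\phi^3b$ with $b$ analytic. By Lemma 7.1,
$$f(x)=\phi\big(x+j_\phi\,\xi(x,j_\phi b)\big).$$
The inner map is $x+O(|x|^2)$, hence a local diffeomorphism. This proves the claim.

**Step 2: stable covering.** Choose $q$ so that, in addition, $j_i^2$ divides $q\circ f_i$ for every $i$. By the Nullstellensatz, it suffices to multiply $q$ by a high power of a real polynomial vanishing on the complex critical values of the $f_i$.

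A *patch* is a pair $(f,\Omega)$, where $\Omega$ is a connected open subset of a Euclidean space and $f$ is a polynomial map with $f(\Omega)\subset S$. It *stably covers* a set $E$ if there are a continuous map $\delta:\overline B\to\Omega$ and an $\epsilon>0$ with the following property. For all continuous maps $\delta'$ and $g$ on $\overline B$,
$$|\delta'-\delta|\le\epsilon\ \text{ and }\ |g-f\circ\delta'|\le\epsilon\,|q\circ f\circ\delta'|\quad\Longrightarrow\quad E\subset g(\overline B).$$

The patch $(f_i,3B)$ stably covers $f_i(B)$, with $\delta(x)=2x$. Indeed, we can write $g=f_i\circ\delta'+j_i(\delta')^2y$, where $y=O(\epsilon)$ is continuous wherever $j_i(\delta')\ne0$. By Lemma 7.1, $g=f_i\circ\chi$ with $\chi=\delta'+j_i(\delta')\,\xi(\delta',y)$. The map $\chi$ is continuous everywhere, and $|\chi-\delta|\le1$ for small $\epsilon$. By Brouwer's theorem, $B\subset\chi(\overline B)$.

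**Step 3: gluing.** Let $(f',\Omega')$ and $(f'',\Omega'')$ be patches whose images share a point $o\in U$. Translate so that $0\in\Omega'$, $0\in\Omega''$ and $f'(0)=f''(0)=o$. With $q_1=q/q(o)$, define
$$\sigma(x,y)=q_1(f'(x))\,y,\qquad f(x,y)=f''(\sigma)+q_1(f''(\sigma))\,(f'(x)-o).$$
Then $\sigma(0,y)=y$, and on bounded sets
$$|f-f'(x)|=O\big(|y|\,|q(f'(x))|\big),\qquad |f-f''(\sigma)|=O\big(|x|\,|q(f''(\sigma))|\big).\tag{7.1}$$
By (2.1), the connected set $(\Omega'\times\{0\})\cup(\{0\}\times\Omega'')$ lies in a component $\Omega$ of $\operatorname{Int}f^{-1}(S)$. So $(f,\Omega)$ is a patch whose image contains both earlier images.

It also stably covers every set that either earlier patch stably covers. For the second patch, replace its map $\delta$ by $(0,\delta)$, and let $\delta',g$ be as in the definition. Then $\sigma\circ\delta'=\delta+O(\epsilon)$. By (7.1), $|q\circ f\circ\delta'|\le2|q\circ f''\circ\sigma\circ\delta'|$ for small $\epsilon$, and hence
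$$|g-f''\circ\sigma\circ\delta'|=O(\epsilon)\,|q\circ f''\circ\sigma\circ\delta'|.$$
So the covering property of $f''$ applies. For the first patch, use $(\delta,0)$ and the first estimate in (7.1).

**Step 4: conclusion.** Each $f_i(B)$ has nonempty interior. By §2, some polynomial path $\beta:(0,1)\to S$ meets every set $f_i(B)\cap U$. Glue the patches $(f_i,3B)$ successively to the patch $(\beta,(0,1))$. We obtain one patch $(f,\Omega)$ that stably covers every $f_i(B)$, through maps $\delta_i$.

Since $\Omega$ is path connected and balls are contractible, there is a continuous map $\Delta:\overline B\to\Omega$ that equals rescaled copies of the $\delta_i$ on disjoint small balls.

Let $Y$ be any compact semialgebraic set of dimension at least $n$. It contains a homeomorphic copy of $\overline B$, and retracts onto it by Tietze's theorem. So $\Delta$ extends to a continuous map $Y\to\Omega$. Let $\Delta'$ be a sufficiently close polynomial approximation of this extension. Then $f\circ\Delta'$ maps $Y$ into $S$. By stable covering, its image contains every $f_i(B)$. Hence its image is $S$. ∎
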